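\documentclass[twocolumn, secnumarabic, amssymb, nobibnotes, aps]{revtex4-1}
\usepackage{amsmath,amsfonts,bm}

\begin{document}
\title{Rydberg antiblockade at the speed limit and constant-time multiqubit gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rydberg antiblockade~(RAB) induced by a resonant, harmonically modulated field is a second-order process, whose duration grows with the Rydberg-Rydberg interaction~(RRI). We drive RAB at first order with one global field of peak Rabi frequency $\Omega_0$ and derive the exact minimum time for two atoms at strong RRI. It is about $5.36/\Omega_0$ for amplitude modulation and $4.03/\Omega_0$ if the phase is also modulated. For $N$ atoms with equal RRI, exciting all atoms and retracing the path gives an $N$-qubit controlled-Z gate in one step. The three-qubit gate takes $9.63/\Omega_0$, against $10.83/\Omega_0$ for the fastest known blockade pulse. The duration stays below $2\pi^2/\Omega_0$ for every $N$, whereas we prove that an exact global blockade gate needs a time of order at least $\sqrt N/\Omega_0$. The controlled-Z gates need neither atomic addressing nor auxiliary levels.
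\end{abstract}
\maketitle

\section{Introduction}
Neutral atoms in Rydberg states interact strongly, and this Rydberg-Rydberg interaction~(RRI) underlies neutral-atom logic gates~\cite{Jaksch,Saffman}. Most gates use the blockade regime, where the RRI strength $V$ far exceeds the peak Rabi frequency $\Omega_0$ and at most one atom is excited. The shortest global blockade pulses have been found numerically. They last $7.61/\Omega_0$ for the controlled-Z~(CZ) gate and $16.4/\Omega_0$ for the three-qubit CCZ gate~\cite{JP}. The latter drops to $10.83/\Omega_0$ for the ``flipped'' gate, in which CCZ is conjugated by bit flips on all qubits~\cite{Evered,Locher}. These are the current benchmarks at strong RRI.

Rydberg antiblockade~(RAB) excites several atoms in spite of a strong RRI~\cite{Ates}. The schemes for doing so are of two kinds. In the first, the intermediate states are only virtually populated. The RRI is compensated by a detuning~\cite{Su2016,Su2018} or, as Wu, Su and Song found, by modulating the amplitude of a resonant field at frequency $V/2$~\cite{Wu2019}. Their transfer $|11\rangle\to|rr\rangle$ takes $2\pi V/\Omega_0^2$ and their CZ gate twice as long, that is, $47/\Omega_0$ and $94/\Omega_0$ for their parameters. In the second kind every step is resonant. This has been achieved by driving the atoms with different fields~\cite{Su2017,Wu2021}, which also gives multiqubit gates of fixed duration~\cite{Wu2021}, and by frequency modulation of a global field~\cite{Basak,Zhao}. At a constant modulation index the two-atom transfer takes $5.73/\Omega_0$, and two successive $\pi$ pulses take $4.44/\Omega_0$. The minimum time is known when the two transitions have separate controls confined to an ellipse or a rectangle~\cite{Boscain}. To our knowledge it has not been found for a single bounded field, and no global RAB gate has beaten the blockade benchmarks.

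In this letter we obtain both results, with the Hamiltonian of Ref.~\cite{Wu2019} and its $N$-atom version. (i)~The minimum time of two-atom RAB at strong RRI is given exactly by Eq.~(\ref{limit}). It is independent of $V$, and no global pulse can improve on it. (ii)~Closed-form pulses implement CCZ in $9.63/\Omega_0$, the four-qubit gate in $10.76/\Omega_0$, and the $N$-qubit gate C$_{N-1}$Z in less than $2\pi^2/\Omega_0$. (iii)~Exact global blockade gates need at least $[1-o(1)]\pi\sqrt N/\Omega_0$, so the ratio of the two durations is unbounded. Like the benchmarks, these times refer to $V\gg\Omega_0$. We show that they are approached by pulses with zero coherent error at finite $V$.

Each atom has ground states $|0\rangle$, $|1\rangle$ and a Rydberg state $|r\rangle$. With $\hbar=1$ and $\hat n_j=|r\rangle_j\langle r|$, the Hamiltonian is
\begin{equation}\label{HI}
\hat H_I=\sum_{j=1}^N\Big[\frac{\Omega(t)}2|r\rangle_j\langle1|+{\rm H.c.}\Big]+V\sum_{i<j}\hat n_i\hat n_j ,
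\end{equation}
where $|\Omega(t)|\le\Omega_0$. The amplitude $\Omega_{\rm m}$ of Ref.~\cite{Wu2019} equals $\Omega_0/2$. From now on $\Omega_0=1$. We call the drive \emph{resonant} if $\Omega$ is real, as in Ref.~\cite{Wu2019}, and \emph{general} if it may be complex, which includes every time-dependent detuning. An isotropic RRI is equal for all pairs of an equilateral triangle or a regular tetrahedron. For $N>4$, equal RRI is an assumption of the model.

An input with $k$ atoms in $|1\rangle$ stays in the ladder of symmetric states $|k,n\rangle$, in which $n$ of these $k$ atoms are excited. The step $n\to n+1$ costs the energy $nV$. In the frame rotating with the RRI, which leaves the computational states $|k,0\rangle$ unchanged,
\begin{align}
\hat H(t)&=\sum_{n=0}^{N-1}\Omega(t)e^{inVt}\hat E_n+{\rm H.c.},\label{H}\\
\hat E_n&=\sum_{k=n+1}^{N}\frac{g_{kn}}2|k,n+1\rangle\langle k,n|,\nonumber
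\end{align}
with $g_{kn}=\sqrt{(n+1)(k-n)}$. We write $g_n=g_{Nn}$.

\emph{The first-order RAB.---}
We build pulses from segments. In each segment $\Omega(t)=f(z)$, where $z=e^{-i\theta}$, $\theta=Vt$ and $|f|\le1$. If $c_n$ is the coefficient of $z^n$ in the Fourier series of $f$, the average of Eq.~(\ref{H}) over one period is
\begin{equation}\label{He}
\hat H_{\rm e}=\sum_{n=0}^{N-1}c_n\hat E_n+{\rm H.c.}
\end{equation}
Each harmonic thus drives one rung at first order. We first work with $\hat H_{\rm e}$ and then control the error.

The simplest transfer climbs the Dicke ladder rung by rung (compare Ref.~\cite{Carrasco}). Apply $f=z^n$ for a time $\pi/g_n$, for $n=0,\dots,N-1$. This takes $|N,0\rangle$ to $|N,N\rangle=|r\cdots r\rangle$, up to a phase, in the time
\begin{equation}\label{tau0}
\tau_N^{(0)}=\sum_{j=1}^{N}\frac{\pi}{\sqrt{j(N+1-j)}}<\pi^2 .
\end{equation}
The inequality holds because $[x(N+1-x)]^{-1/2}$ is convex and has integral $\pi$ over $[0,N+1]$.

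For a resonant drive, use $f={\rm sgn}\cos n\theta$ when $n\ge1$. It has $c_n=2/\pi$, $c_{n+1}=0$, and $c_j=0$ for $0\le j<n$. The populated pair of levels is again isolated, and the transfer takes
\begin{equation}\label{taures}
\tau_N^{\rm res}=\frac{\pi}{g_0}+\frac{\pi^2}2\sum_{n=1}^{N-1}\frac1{g_n}<\frac{\pi^3}2 .
\end{equation}

A general drive is faster if neighboring steps overlap. For $N\ge3$ we use the waveforms
\begin{align}
f_1&=\frac{1+\rho z}{1+\rho/z}=\rho z+(1-\rho^2)+O(z^{-1}),\label{f1}\\
f_2&=z^{N-2}\frac{\rho+z}{1+\rho z}\nonumber\\
&=\rho z^{N-2}+(1-\rho^2)z^{N-1}+O(z^{N}),\label{f2}
\end{align}
where the remainders contain only lower and only higher powers, respectively. Both have modulus one, and each drives exactly two rungs. Choose $\rho\in(0,1)$ so that $g_0(1-\rho^2)=g_1\rho\equiv2\alpha$, which gives
\begin{equation}
\rho=\frac{\sqrt{6N-2}-\sqrt{2N-2}}{2\sqrt N}.
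\end{equation}
Write the amplitude of $|N,n\rangle$ as $(-i)^nx_n$. Under $f_1$,
\begin{equation}
\dot x_0=-\alpha x_1,\quad \dot x_1=\alpha(x_0-x_2),\quad \dot x_2=\alpha x_1 .
\end{equation}
Hence $x_0+x_2$ is conserved, and the vector $((x_0-x_2)/\sqrt2,\,x_1)$ rotates at the rate $\sqrt2\alpha$.

Let $\epsilon=\arctan\sqrt{2/3}\approx0.68472$. Stop the first $\pi$ pulse early by $2\epsilon/g_0$, so that $(x_0,x_1,x_2)=(\sin\epsilon,\cos\epsilon,0)$. The rotating vector is then $(1,\sqrt3)/\sqrt5$. Applying $f_1$ for a time $\pi/(3\sqrt2\alpha)$ turns it to $(-1,\sqrt3)/\sqrt5$, and the state becomes $(0,\cos\epsilon,\sin\epsilon)$. The first $2\epsilon/g_1$ of the second $\pi$ pulse can therefore be omitted.

Since $g_{N-2}=g_1$ and $g_{N-1}=g_0$, the waveform $f_2$ joins the last two pulses in the same way. For $N=3$ the middle pulse is shortened at both ends, which is possible because $\epsilon<\pi/4$. The transfer remains complete and now takes
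\begin{equation}\label{tau}
\tau_N=\tau_N^{(0)}-4\epsilon\Big(\frac1{g_0}+\frac1{g_1}\Big)+\frac{2\sqrt2\pi}{3g_1\rho}.
\end{equation}
This gives $\tau_3\approx4.813$, with $\rho=1/\sqrt3$, and $\tau_4\approx5.378$.

\emph{Validity at finite RRI.---}
Let $\hat U$ and $\hat U_{\rm e}$ be the propagators of $\hat H$ and $\hat H_{\rm e}$. Both Hamiltonians have norm at most $N/2$. Within a segment, $\hat S(t)=\int^t(\hat H-\hat H_{\rm e})dt'$ returns to zero after every period $2\pi/V$, so $\|\hat S\|\le\pi N/V$. For a segment $[t_0,t_1]$,
\begin{equation}
\hat U-\hat U_{\rm e}=-i\int_{t_0}^{t_1}\hat U_{\rm e}(t_1,t)\,\frac{d\hat S}{dt}\,\hat U(t,t_0)\,dt .
\end{equation}
Integration by parts~\cite{Burgarth} bounds this by $[1+N(t_1-t_0)]\pi N/V$. For $\mu$ segments of total duration $T$ we get
\begin{equation}\label{err}
\|\hat U-\hat U_{\rm e}\|\le\frac{\pi N}{V}(\mu+NT).
\end{equation}
The infidelity of the uncorrected pulses is thus $O(V^{-2})$.

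This error can be removed by a standard controllability argument~\cite{Agrachev}. Consider the generators $A=-i(c\hat E_n+{\rm H.c.})$ with $|c|\le1/2$, where $c$ is real if $n=0$ and the drive is resonant. Each is produced by one segment, with $f=c$ for $n=0$ and $f=cz^n+c^*z^{-n}$ otherwise. Let $G$ be the group they generate. By Eq.~(\ref{H}), $-i\hat H(t)$ is at every instant a real combination of generators, so $\hat U$ lies in $G$, as does $\hat U_{\rm e}$.

To identify $G$, fix a rung $n$ on which $c$ may be complex. Repeated commutators produce the Pauli operators $\sigma_{x,y}$ of that rung, weighted in ladder $k$ by any odd power of $g_{kn}$. The $g_{kn}$ are positive and distinct for different $k$, so linear combinations isolate each ladder. For a general drive this gives $G=\prod_{k=1}^N{\rm SU}(k+1)$. For a resonant drive, rung $0$ of each ladder $k\ge2$ is isolated by commuting with $\sigma_z$ of its rung $1$. The only change is that ${\rm SU}(2)$ is replaced by ${\rm U}(1)$. In both cases $G$ is compact.

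Fix $\delta>0$ and let $d=\dim G$. Let $W$ range over products of exponentials of generators with total duration at most $\delta/3d$. Differentiating with respect to the durations shows that the span of the operators $WAW^{-1}$ contains all nested commutators. We can thus choose a basis $W_jA_jW_j^{-1}$ of the Lie algebra of $G$. The map
\begin{equation}
\Phi(\bm y)=\prod_{j=1}^dW_je^{y_jA_j}W_j^{-1}
\end{equation}
is a diffeomorphism from a small ball $|\bm y|<2\eta$ onto a neighborhood of the identity in $G$. For small $\eta$ it is the effective propagator of a pulse shorter than $\delta$, negative times being realized by reversing the sign of the field.

Append this pulse to a given one whose effective propagator is $\hat U_{\rm e}$. The true propagator $\hat U(\bm y)$ is continuous in $\bm y$. By Eq.~(\ref{err}), for large $V$ the map $\bm y\mapsto\Phi^{-1}(\hat U(\bm y)\hat U_{\rm e}^{-1})$ moves each point of the ball $|\bm y|\le\eta$ by less than $\eta/2$. By Brouwer's fixed-point theorem its image contains the ball of radius $\eta/2$. We conclude:

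(E) \emph{For every $\delta>0$ and all sufficiently large $V$, a segmented pulse can be extended by at most $\delta$ so that it realizes $\hat U_{\rm e}$ exactly. The same holds for any element of $G$ within a distance of $\hat U_{\rm e}$ that depends only on $N$ and $\delta$.}

This is an existence statement, and we do not estimate its threshold for $V$.

\emph{Speed limit of the two-atom RAB.---}
Let $\tau_{\min}(V)$ be the infimum of the durations of all pulses that take $|11\rangle$ to $|rr\rangle$ up to a phase. With $\langle\cdot\rangle$ the average over $\theta$, define
\begin{equation}\label{h}
h(p,q)=\begin{cases}\langle|p+q\cos\theta|\rangle&\text{(resonant)},\\ \langle|p+qe^{i\theta}|\rangle&\text{(general)},\end{cases}
\end{equation}
and $R(\sigma)=1/h(\cos\sigma,\sin\sigma)$. We prove that
\begin{align}
\lim_{V\to\infty}\tau_{\min}(V)&=\sqrt2\min_{L\ge\max R}\,[\pi L-I(L)],\label{limit}\\
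I(L)&=\int_0^{\pi/2}\sqrt{L^2-R(\sigma)^2}\,d\sigma .\nonumber
\end{align}

Let $K$ be the set of real pairs $(a,b)=(c_0,c_1)$ that waveforms can produce. It is compact, convex, and symmetric under $a\to-a$ and $b\to-b$. Maximizing over $f$ separately at each $\theta$ shows that the maximum of $pa+qb$ on $K$ is $h(p,q)$. In the time $s=t/\sqrt2$, the real amplitudes $\bm x=(x_0,x_1,x_2)$ obey
\begin{equation}\label{real}
\bm x'=\bm w\times\bm x,\qquad\bm w=(b,0,a),\quad(a,b)\in K .
\end{equation}
Let $s_*$ be the least time needed to go from $(1,0,0)$ to $(0,0,1)$. We first show that the limit in Eq.~(\ref{limit}) equals $\sqrt2s_*$.

Any control in Eq.~(\ref{real}) can be approximated by a piecewise constant one, and (E) removes the remaining error. Hence $\limsup\tau_{\min}\le\sqrt2s_*$.

Conversely, take arbitrary transfer pulses with $V\to\infty$ and convergent durations, extended by zero to a common interval. Along a subsequence, $\Omega$ and $\Omega e^{iVt}$ have weak-$*$ limits $c_0(t)$ and $c_1(t)$. The states are uniformly Lipschitz, so a further subsequence converges uniformly to a solution of Eq.~(\ref{He}) with these coefficients. Integrate $\Omega(p+qe^{iVt})$ over any interval, with complex constants $p,q$ ($p$ real for a resonant drive). In the limit this gives ${\rm Re}(pc_0+qc_1)\le h(|p|,|q|)$ almost everywhere, so $(|c_0|,|c_1|)\in K$. The moduli of the three amplitudes satisfy Eq.~(\ref{real}) almost everywhere with $|a|\le|c_0|$ and $|b|\le|c_1|$, where $a=0$ if $x_0x_1=0$ and $b=0$ if $x_1x_2=0$. Hence $\liminf\tau_{\min}\ge\sqrt2s_*$.

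It remains to show that $s_*=\min[\pi L-I(L)]$. Both sides are nonincreasing as $K$ grows, and both scale as $1/\kappa$ under $K\to\kappa K$. Convolving $h(\cos\sigma,\sin\sigma)$ with a narrow, smooth, even probability density gives a symmetric convex set $K'$ with $(1-\delta)K'\subset K\subset(1+\delta)K'$. We may therefore assume that $h$ is smooth away from the origin.

An optimal control exists by Filippov's theorem. The Pontryagin maximum principle~\cite{Agrachev} supplies a nonzero costate $\bm\lambda\perp\bm x$ with $\bm\lambda'=\bm w\times\bm\lambda$, such that the control maximizes $\bm\lambda\cdot(\bm w\times\bm x)$ and the maximum is constant. Put $\bm J=\bm x\times\bm\lambda=(q,-\ell,p)$. Then $L=|\bm J|$ is constant, the maximum is $ap+bq=h(p,q)$, and
\begin{equation}\label{euler}
p'=-b\ell,\qquad q'=a\ell,\qquad\ell'=bp-aq .
\end{equation}
If $h(p,q)$ were zero, then $p=q=0$ and $\ell\ne0$ would force $a=b=0$. We can thus normalize it to one, so that $(p,q)=R(\sigma)(\cos\sigma,\sin\sigma)$ and $(a,b)=\nabla h(p,q)$.

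As in the motion of a rigid body~\cite{Montgomery}, we locate $\bm x$ by an angle in the plane normal to $\bm J$. Write $\bm x=\bm u\cos\gamma+\bm v\sin\gamma$, where
\begin{align}
\bm u&=(\cos\sigma,0,-\sin\sigma),\nonumber\\
\bm v&=\bm J\times\bm u/L=(\ell\sin\sigma,R,\ell\cos\sigma)/L .
\end{align}
Equation~(\ref{euler}) gives $R^2\sigma'=pq'-qp'=\ell$. Equation~(\ref{real}) gives $\gamma'=\bm w\cdot\bm J/L-\bm u'\cdot\bm v=(1+\ell\sigma')/L$. Since $\ell^2=L^2-R^2$,
\begin{equation}\label{angles}
\sigma'=\frac{\ell}{R^2},\qquad\gamma'=\frac{L}{R^2},\qquad L\gamma'-\ell\sigma'=1 .
\end{equation}

Because $\bm J\perp\bm x$, we have $q=0$ at the start and $p=0$ at the end. At both times $\bm x=\pm\bm u$. So $\gamma$ increases by $j\pi$ with $j\ge1$, and $\sigma$ changes by $\pm m\pi/2$ with $m$ odd. The function $R$ is even and $\pi$-periodic, so $\sigma$ passes through a maximum of $R$, and $L\ge\max R$. Equality is impossible. At that maximum we would have $\ell=0$ and $\nabla h$ parallel to $(p,q)$, which is an equilibrium of the smooth system~(\ref{euler}).

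It follows that $\ell$ never vanishes and $\sigma$ is monotonic. Also $|\sigma'|<\gamma'$, so $j\ge(m+1)/2$. Integrating the last of Eqs.~(\ref{angles}) and using $I\le\pi L/2$, we find
\begin{equation}
s_*=j\pi L-mI(L)\ge\pi L-I(L).
\end{equation}

For the reverse inequality, note that the derivative of $\pi L-I(L)$ increases from $-\infty$ to $\pi/2$ on $L>\max R$. At the minimum, therefore,
\begin{equation}\label{Lcond}
\int_0^{\pi/2}\frac{L\,d\sigma}{\sqrt{L^2-R^2}}=\pi .
\end{equation}
With this $L$, start Eqs.~(\ref{angles}) from $\sigma=\gamma=0$ with $\ell>0$, and use the control $(a,b)=\nabla h$. By Eq.~(\ref{Lcond}), $\gamma=\pi$ when $\sigma=\pi/2$. At that moment $\bm x=(0,0,1)$ and $s=\pi L-I(L)$. This proves Eq.~(\ref{limit}).

As a check, $R=1$ gives the known value $s_*=\sqrt3\pi/2$ for a disk~\cite{Boscain}. The two constants for Eq.~(\ref{h}) can be evaluated by hand with the eight-point midpoint rule. For a resonant drive, $R^2$ at the nodes is $1.010$, $1.092$, $1.286$, $1.674$, $2.228$, $2.413$, $2.461$, $2.467$. This gives $L\approx1.68$ and $\tau_{\min}\approx5.36$. For a general drive the values are $1.005$, $1.043$, $1.117$, $1.208$, followed by the same four in reverse order. This gives $L\approx1.21$ and $\tau_{\min}\approx4.03$.

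\emph{Applications to multiqubit gates.---}
Each of the above transfers yields a gate of twice its duration. The idea is to excite, imprint a phase and retrace, as in the $\pi$--$2\pi$--$\pi$ gate~\cite{Jaksch}. Addressing is unnecessary here because $\hat E_{N-1}$ acts only on the ladder $k=N$.

Write the effective propagator of the transfer as $\hat U_b\hat U_a$. The factor $\hat U_b$ consists of the final segments that are meant to drive the top rung, and in them $c_n=0$ for $n<N-2$. Now play all segments in reverse order. In those of $\hat U_a$, replace $f$ by $-f$. In those of $\hat U_b$, replace
\begin{equation}
f(z)\to-e^{i(N-2)\phi}f(e^{-i\phi}z),
\end{equation}
or use $-{\rm sgn}\cos[(N-1)\theta+\phi]$ in the case of the square wave. This maps $c_{N-2}\to-c_{N-2}$ and $c_{N-1}\to-e^{-i\phi}c_{N-1}$, and it keeps the resonant pulses real. The whole pulse then gives
\begin{equation}\label{gate}
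\hat U_{\rm e}=\hat U_a^\dagger\hat D\hat U_b^\dagger\hat D^\dagger\hat U_b\hat U_a ,
\end{equation}
where $\hat D=1+(e^{-i\phi}-1)|N,N\rangle\langle N,N|$.

On every ladder with $k<N$ we have $\hat D=1$, so $\hat U_{\rm e}=1$, however complicated the intermediate motion is. The input $|N,0\rangle$ is carried to $|N,N\rangle$, where $\hat D^\dagger$ contributes $e^{i\phi}$. The operator $\hat U_b^\dagger$ then returns it to a state without an $|N,N\rangle$ component, on which $\hat D$ acts trivially. On the qubits, therefore,
\begin{equation}
\hat U_{\rm e}=1+(e^{i\phi}-1)|1\cdots1\rangle\langle1\cdots1| .
\end{equation}
For $\phi=\pi$ this is C$_{N-1}$Z, with no single-qubit corrections. By (E), it is realized exactly at large finite $V$ with an arbitrarily small extra time. For $N=3$, Eq.~(\ref{tau}) gives
\begin{align}
T_{\rm CCZ}&=\pi\Big(1+\frac4{\sqrt3}+\frac4{\sqrt6}\Big)-4\epsilon\Big(1+\frac2{\sqrt3}\Big)\nonumber\\
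&\approx9.626 .
\end{align}
The pulse has constant intensity, and only its phase is modulated.

The CNOT and Toffoli gates follow with the two-leg drive of Ref.~\cite{Wu2019}. Couple $|1\rangle$ and $|0\rangle$ of the target atom to $|r\rangle$ with Rabi frequencies $\Omega/\sqrt2$ and $-\Omega/\sqrt2$. The state $(|1\rangle-|0\rangle)/\sqrt2$ then takes the role of $|1\rangle$, and the same pulse gives C$_{N-1}$NOT in the same time.

\begin{table}
\caption{Duration $\Omega_0T$ of C$_{N-1}$Z at strong RRI. The blockade entries for $N\le3$ are numerical optima~\cite{JP,Evered,Locher}. The CZ gate of Ref.~\cite{Wu2019} takes $4\pi V/\Omega_0$ in these units.}\label{T1}
\begin{ruledtabular}
\begin{tabular}{cccc}
$N$&Resonant RAB&General RAB&Blockade\\ \hline
2&10.72&8.06&7.61\\
3&14.26&9.63&16.4; flipped 10.83\\
4&16.13&10.76&see text\\
any&$<\pi^3$&$<2\pi^2$&$\ge[1-o(1)]\pi\sqrt N$
\end{tabular}
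\end{ruledtabular}
\end{table}

Table~\ref{T1} collects the durations. The CCZ gate is $41\%$ shorter than the blockade CCZ gate and $11\%$ shorter than the flipped one. A flipped four-qubit gate acts as a flipped CCZ gate when one atom is in $|0\rangle$, so it cannot be shorter than the three-qubit optimum. Our four-qubit gate lies below even that benchmark. There is no conflict with Refs.~\cite{JP,Evered,Locher}, whose perfect-blockade model omits the multiply excited states and so excludes modulation at multiples of $V$. For $N=2$ the blockade gate remains faster than ours.

We have not shown that these gates are optimal, but $2\pi^2$ is within a factor $\pi$ of the optimum for C$_{N-1}$Z without single-qubit corrections. To see this, switch off the drive of one atom. The input $|1\cdots1\rangle$ then evolves like an input with that atom in $|0\rangle$, and it returns with the sign $+$ instead of $-$. The two Hamiltonians differ in norm by at most $1/2$, so the angle between the two states, viewed as real unit vectors, grows at a rate of at most $1/2$. Hence $T\ge2\pi$ for any $V$.

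\emph{Lower bound for blockade gates.---}
Under perfect blockade, ladder $k$ is a two-level system with Rabi frequency $\sqrt k\,\Omega(t)$. Let $F(\xi)$ be the return amplitude for the Rabi frequency $\xi\Omega(t)$. The Dyson series shows that $F$ is entire and even, with $F(0)=1$. The anti-Hermitian part of the Hamiltonian has norm at most $|{\rm Im}\,\xi|/2$, so
\begin{equation}\label{type}
|F(\xi)|\le e^{T|{\rm Im}\,\xi|/2}.
\end{equation}
For real $\xi$ and $\xi'$, the angle between the final states is at most $T|\xi-\xi'|/2$, as above. We allow an arbitrary single-qubit phase $\chi\in[-\pi,\pi]$.

The gate C$_{N-1}$Z requires $F(\sqrt k)=e^{ik\chi}$ for $k<N$ and $F(\sqrt N)=-e^{iN\chi}$. The angles between the final states for $k=N-2$, $N-1$ and $N$ are successively $|\chi|$ and $\pi-|\chi|$. Adding them gives $\pi\le T(\sqrt N-\sqrt{N-2})/2$, or
\begin{equation}\label{b1}
T\ge\pi\big(\sqrt N+\sqrt{N-2}\big).
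\end{equation}

The flipped gate requires $F(\sqrt k)=-e^{ik\chi}$ for $1\le k\le N$. Put $M=N-1$. Comparing $k=M$ with $k=N$ gives $|\chi|\le T/(4\sqrt M)$. Consequently $e^{i\chi\xi^2}$ also obeys the bound~(\ref{type}) on the circle $|\xi|=\sqrt M$, and so does the entire function $[F(\xi)+e^{i\chi\xi^2}]/2$. This function equals $1$ at the origin and vanishes at $\pm\sqrt k$ for $1\le k\le M$. Jensen's formula on that circle gives $\sum_{k=1}^M\ln(M/k)\le T\sqrt M/\pi$, that is,
\begin{equation}\label{b2}
T\ge\frac{\pi}{\sqrt M}\ln\frac{M^M}{M!}=[1-o(1)]\,\pi\sqrt N .
\end{equation}
By Stirling's formula, both bounds exceed $2\pi^2$ for all $N\ge46$. The bound~(\ref{b2}) concerns exact gates and does not exclude faster approximate ones.

Finally we consider imperfections. With a Rydberg decay rate $\Gamma$, the decay probability is at most $N\Gamma T$, which no longer grows with $V$. Deviations $\delta V_{ij}$ of the pair shifts change the propagator by at most $T\sum_{i<j}|\delta V_{ij}|$. For fixed $N$ it thus suffices that $|\delta V|\ll\Omega_0$, whereas second-order RAB needs $|\delta V|\ll\Omega_0^2/V$. Blockade gates need no such precision, keep at most one atom excited, and require no modulation at the frequency $V$. The advantage we establish over them is in duration, and we claim none in experimental fidelity. Schemes that use addressing, further levels or $V\sim\Omega_0$, such as Ref.~\cite{Ray}, lie outside the comparison.

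In conclusion, one modulated global field induces RAB in a time that stays bounded as the RRI strength and the number of atoms grow. For two atoms we have found the exact speed limit, both for resonant and for general drives. The resulting one-step gates beat the strong-blockade benchmarks for three and four qubits. In the equal-RRI model they are faster than every exact global blockade gate by a factor that grows at least as $\sqrt N$. The minimum gate time with both blockade and antiblockade available remains open.

\end{document}
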